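# Certified Lists and Sparse Hard Sets:

Claude

*Autonomous unpublished manuscript*

## Logarithmically Many Queries Collapse NP to coNP

**Abstract**

We prove that if NP has a sparse hard set under polynomial-time Turing reductions with $O(\log n)$ queries, then NP = coNP. This carries the line of Mahaney (1982) and Ogiwara and Watanabe (1991) past a constant number of queries. Relative to an oracle, the theorem fails for every larger order of queries. Assuming subexponentially secure local pseudorandom generators, we also show that no relativizable proof gives the stronger conclusion P = NP for any unbounded number of queries.

## 1 Introduction

We do two things in this paper: (i) show that certifying a short list of candidates for the satisfiability of several circuits is enough to put coNP in NP, and (ii) construct such certificates from reductions to sparse sets. The next two subsections describe these in turn.

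### 1.1 Certified Lists

The *satisfiability vector* of a tuple of circuits records which of them are satisfiable. An enumerator, of the kind studied by Amir, Beigel, and Gasarch [4], prints a short list that contains this vector. We allow the enumerator to use a certificate. Different certificates may give different lists, but every accepted certificate must give a list containing the correct vector.

In Section 3 we show that such an enumerator implies NP = coNP. When a weight assignment fails to isolate a satisfying assignment, one of the weights can be recomputed from the others by asking NP questions. This observation underlies the isolation lemma of Mulmuley, Vazirani, and Vazirani [27], and it has been used to compress weights in catalytic computation [1, 5]. We use it to certify isolation. The certificate shows that certain weights are missing from a list that would have to contain them if isolation had failed.

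### 1.2 Sparse Hard Sets for NP

Since the isomorphism conjecture of Berman and Hartmanis [9], a central question of structural complexity has been which reductions allow NP to have a sparse hard set. Glaßer and Hemaspaandra [16] give a survey. The results closest to ours are the following.

1. Mahaney [26] proved that a sparse $\leq^{\rm P}_{\rm m}$-hard set gives P = NP. Ogiwara and Watanabe [28] reached the same conclusion for any constant number of queries.

2. Unboundedly many queries can be handled when the answers are combined in special ways. Conjunctive reductions give P = NP [6], and disjunctive reductions give NP = RP [14, 16].

3. For unrestricted Turing reductions, Karp and Lipton [23] collapsed the polynomial hierarchy to its second level. Later refinements (see [13, 19]) do not reach NP.

4. Homer and Longpré [21] showed that $O(\log n)$ nonadaptive queries give $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{O(\log^2 n)})$. For any bound in $\omega(\log n)$, they constructed an oracle relative to which a tally hard set exists and P ≠ NP.

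5. Hitchcock [20] used online learning to prove that hard sets under $n^\alpha$ adaptive queries, $\alpha<1$, are dense if NP has positive p-dimension. Buhrman and Hitchcock [12] obtained exponential density infinitely often from $\mathrm{coNP}\not\subseteq\mathrm{NP/poly}$. A sparse hard set puts coNP in P/poly in any case, so for sparse sets the latter theorem gives no new collapse.

This leaves the range between constantly and logarithmically many queries. Hitchcock [20] records as open the problem of deriving anything about unbounded truth-table reductions from P ≠ NP. To our knowledge, even NP ≠ coNP was not known to exclude sparse hard sets for any unbounded number of queries with arbitrary truth tables.

Our main theorem, proved in Section 5, covers this whole range and allows adaptive queries.

> *If SAT reduces to a sparse set in polynomial time with $O(\log n)$ queries, then* NP = coNP.

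The proof needs only that the reduction has polynomially many computation paths and makes $O(n^\alpha)$ queries for some $\alpha<1$. We begin in Section 4 with tally sets, where the bound on paths is enough by itself. In Section 6 we allow subexponential density and obtain $\mathrm{coNP}\subseteq\mathrm{AM}$.

We do not obtain P = NP, and Section 7 explains why. Under a standard cryptographic hypothesis, the Ogiwara–Watanabe theorem fails relative to an oracle for *every* unbounded number of queries. Relativizable techniques therefore meet three regimes.

| Queries to a sparse hard set | What follows | What fails relative to an oracle |
|---|---|---|
| $O(1)$ | P = NP [28] | |
| unbounded and $O(\log n)$ | NP = coNP (Corollary 5.3) | $\mathrm{NP}\subseteq\mathrm{BPP}$ (Theorem 7.1, conditional) |
| $\omega(\log n)$ | Karp–Lipton collapse [23] | NP = coNP (Proposition 7.2, after [21]) |

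A recent preprint [24] derives NP = coNP from deterministic OR- or AND-compression of satisfiability. The conclusion is the same as ours, but the reductions considered here need not compress their input. Their queries may be long, and a truth table on $c\log n$ answers already has $n^c$ entries.

## 2 Preliminaries

For $S\subseteq\{0,1\}^*$, let $S_{\le n}$ consist of the members of $S$ of length at most $n$. The set $S$ is *sparse* if $|S_{\le n}|$ is polynomially bounded, and *tally* if $S\subseteq 0^*$. It has *subexponential density* if, for every $\epsilon>0$, we have $|S_{\le n}|\le 2^{n^\epsilon}$ for all large $n$. We write $[n]=\{1,\dots,n\}$, and $r\odot y$ for the inner product of bit vectors modulo 2. Logarithms written $\log$ have base 2.

### 2.1 Reductions and Query Trees

We assume that an oracle machine obeys its time and query bounds for every oracle and never repeats a query. Its *query tree* on an input has an internal node for each query, with one child for each answer. A *path* $\pi$ runs from the root to a leaf and has an output $\mathrm{out}(\pi)\in\{0,1\}$. The queries on $\pi$ are divided into *yes-queries* and *no-queries* by the answers that $\pi$ gives them. The *true path* is the one that agrees with the oracle.

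A polynomial-time Turing reduction is *narrow* if its query trees have polynomially many paths. Such trees can be built in polynomial time. Every reduction with $O(\log n)$ queries is narrow. A set is *hard for NP* under a class of reductions if each language in NP has a reduction of that class to it.

### 2.2 Finite Fields

Call $\nu$ *admissible* if $\nu=2\cdot 3^i$ for some $i\ge0$. Then $X^\nu+X^{\nu/2}+1$ is irreducible over $\mathbb F_2$ [25], which identifies $\{0,1\}^\nu$ with $\mathbb F_{2^\nu}$. For every $m\geq1$ there is an admissible number in $[m,3m]$. The roots of a nonzero polynomial of degree at most $d$ over $\mathbb F_{2^\nu}$ can be found deterministically in time polynomial in $\nu$ and $d$ [8].

For $d\ge1$, put $D=\nu d$ and
$$E(w)=(w,w^2,\dots,w^d)\in\{0,1\}^D\qquad(w\in\mathbb F_{2^\nu}).$$
Encodings by powers were used in the study of sparse hard sets by Cai and Sivakumar [15]. A *frame* is a set of $D-d+1$ vectors in $\{0,1\}^D$ that are linearly independent over $\mathbb F_2$. Any set of more than $2^{D-d}$ vectors contains a frame.

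**Lemma 2.1.** *Given a frame $F$ and bits $(b_r)_{r\in F}$, at most $d$ elements $w$ satisfy $r\odot E(w)=b_r$ for all $r\in F$. They can be found in time polynomial in $D$.*

*Proof.* The solutions $y$ of the equations $r\odot y=b_r$ form an affine space $y^0+\mathrm{span}_{\mathbb F_2}(y^1,\dots,y^{d-1})$. Regard each $y^i$ as a vector in $(\mathbb F_{2^\nu})^d$. Find a nonzero $\lambda\in(\mathbb F_{2^\nu})^d$ such that $\sum_j\lambda_jy^i_j=0$ for $1\le i\le d-1$. If $E(w)$ lies in the affine space, then
$$\sum_{j=1}^d\lambda_jw^j=\sum_{j=1}^d\lambda_jy^0_j .$$
This is a nonconstant polynomial equation of degree at most $d$. Find its roots and test each one. □

We also hash strings by evaluating polynomials, as in [11]. Given positive integers $p$ and $\sigma$, let $H=2^\eta$, where $\eta$ is the least admissible number with $2^\eta\ge 2\sigma p^2$. Then $H\le(4\sigma p^2)^3$. For $a\in\mathbb F_H$ and a string $q=q_0\cdots q_{l-1}$, define
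$$h_a(q)=a^l+\sum_{i<l}q_ia^i .$$

**Lemma 2.2.** *Suppose $|S_{\le p}|\le\sigma$. Let $X$ be a set of at most $p$ strings outside $S$, each of length at most $p$. Then $h_a(X)\cap h_a(S_{\le p})=\emptyset$ for at least half of all $a\in\mathbb F_H$.*

*Proof.* Distinct strings give distinct polynomials of degree at most $p$. Each of the at most $\sigma p$ pairs in $X\times S_{\le p}$ therefore collides for at most $p$ values of $a$. □

### 2.3 Isolation

Let $C$ be a circuit with $n$ inputs, and let $u\in[Q]^n$. The *weight* of $y\in\{0,1\}^n$ is $\sum_l u_ly_l$. We say that $u$ *isolates* if $C$ has exactly one satisfying assignment of least weight. Put
$$\mu_{i,b}(u)=\min\Big\{\sum_{l\ne i}u_ly_l \;\Big|\; C(y)=1,\ y_i=b\Big\},$$
with $\min\emptyset=\infty$. This quantity does not depend on $u_i$.

**Lemma 2.3.** ([27]) *If $C$ is satisfiable and $u$ does not isolate, then for some $i$ both $\mu_{i,0}(u)$ and $\mu_{i,1}(u)$ are finite and $u_i=\mu_{i,0}(u)-\mu_{i,1}(u)$. Hence for satisfiable $C$, a uniformly random $u$ isolates with probability at least $1-n/Q$.*

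*Proof.* Let $i$ be a coordinate on which two assignments of least weight differ. Their common weight equals both $\mu_{i,0}(u)$ and $\mu_{i,1}(u)+u_i$. For each fixed $i$, equality of these two finite values has probability at most $1/Q$. □

## 3 Certified Lists and Nondeterminism

For a tuple $x=\langle C_1,\dots,C_m\rangle$ of circuits, let $\chi(x)\in\{0,1\}^m$ have a 1 in position $i$ exactly when $C_i$ is satisfiable. We assume $|x|\ge\max(m,2)$.

**Definition.** The function $\chi$ *has certified lists* if there is a polynomial-time algorithm $\Lambda$ with the following properties. Its input is a tuple $x$ and a certificate $\zeta$ of length bounded by a fixed polynomial in $|x|$. It either rejects or prints a list of strings in $\{0,1\}^m$.

1. For every $x$, some certificate is not rejected.
2. Every list printed by $\Lambda(x,\zeta)$ contains $\chi(x)$.

**Theorem 3.1.** *If $\chi$ has certified lists, then* NP = coNP.

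*Proof.* Fix an integer $e$ such that the lists for $x$ have at most $|x|^e$ members. We give certificates of unsatisfiability. Let $C$ be a circuit with $n\geq 1$ inputs and description length $z\ge\max(n,2)$. Put $Q=z^2$, and let $g$ be a constant to be chosen shortly.

Consider weight vectors $U=(u^1,\dots,u^g)$, each in $[Q]^n$, and indices $I=(i_1,\dots,i_g)\in[n]^g$. Write $U_I=(u^1_{i_1},\dots,u^g_{i_g})$. Let $x(U,I)$ be the tuple of the circuits
$$C(y)\ \wedge\ (y_{i_j}=b)\ \wedge\ \Big(\sum_{l\ne i_j}u^j_ly_l\le v\Big),$$
indexed by $j\in[g]$, $b\in\{0,1\}$, and $0\le v\le nQ$. This tuple is constructed without reading the entries $U_I$. Its length is at most $gz^c$ for an integer $c$ that does not depend on $g$. We set $g=ce+1$.

For a bit vector $\beta$ indexed by the triples $(j,b,v)$, define $\theta(\beta)\in\mathbb Z^g$ by
$$\theta(\beta)_j=\min\{v\mid\beta_{j,0,v}=1\}-\min\{v\mid\beta_{j,1,v}=1\},$$
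using the value 0 if either set is empty. Suppose $C$ is satisfiable and none of the $u^j$ isolates. Lemma 2.3 then gives
$$(\exists I)\quad U_I=\theta\big(\chi(x(U,I))\big).\tag{3.1}$$

We need a second kind of tuple. For $u\in[Q]^n$ and $0\le v\le nQ$, let $x'(u,v)$ consist of the $n$ circuits
$$C(y)\ \wedge\ \Big(\sum_lu_ly_l\le v\Big)\ \wedge\ (y_i=1),\qquad i\in[n].\tag{3.2}$$
If $u$ isolates and $v$ is the least weight, then $\chi(x'(u,v))$ is the isolated satisfying assignment.

A certificate for $C$ consists of $U$ together with $\Lambda$-certificates for all the tuples $x(U,I)$ and $x'(u^j,v)$. There are polynomially many tuples, because $g$ is constant. The verifier requires that $\Lambda$ reject none of these certificates, and it makes two checks.

- For each $I$, no $\beta$ on the list for $x(U,I)$ has $\theta(\beta)=U_I$.
- For each $j$ and $v$, no string on the list for $x'(u^j,v)$ satisfies $C$.

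Suppose $C$ is satisfiable. If the first check passes, then (3.1) is false, so some $u^j$ isolates. The second check then fails. Thus no certificate is accepted.

Suppose $C$ is unsatisfiable. The second check cannot fail. For every tuple, use its lexicographically first unrejected certificate, so that its list is a function of the tuple. Choose $U$ uniformly at random. For fixed $I$, the vector $U_I$ is uniform in $[Q]^g$ and independent of $x(U,I)$. The first check therefore fails with probability at most
$$n^g\cdot\frac{(gz^c)^e}{Q^g}\ \le\ g^ez^{ce-g}\ =\ \frac{g^e}{z}.$$
So some $U$ passes when $z>g^e$. Smaller circuits are handled by exhaustive search. □

We now describe how a reduction produces lists. The following language uses Mahaney's device of guessing a census [26]. For a tuple $x$ of $m$ circuits, let $\nu$ be the least admissible number with $\nu\geq m$. We regard $\{0,1\}^m$ as a subset of $\mathbb F_{2^\nu}$ by appending zeros.

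**Definition.** The language $B$ consists of the triples $\langle x,t,r\rangle$, with $x=\langle C_1,\dots,C_m\rangle$, $0\le t\le m$, and $|r|=\nu d$ for some $d\ge1$, for which there is a $w\in\{0,1\}^m$ such that

- $w$ has exactly $t$ ones,
- $C_i$ is satisfiable whenever $w_i=1$, and
- $r\odot E(w)=1$.

Clearly $B\in\mathrm{NP}$. If $t$ is the number of satisfiable circuits in $x$, then only $w=\chi(x)$ meets the first two conditions. For this value of $t$,
$$\langle x,t,r\rangle\in B\iff r\odot E(\chi(x))=1.\tag{3.3}$$

The following notation is used in Sections 4–6. We fix a narrow reduction from $B$ to a set $S$, and we take $d$ to be a fixed power of $|x|$. Given $x$ and $t$, let $T_r$ be the query tree on input $\langle x,t,r\rangle$, for $r\in\{0,1\}^D$. Let $s$ and $p$ be polynomials in $|x|$ such that each $T_r$ has at most $s$ paths, and its depth and query lengths are less than $p$.

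**Definition.** A *system* for $(x,t)$ is a frame $F$ together with a path $\pi_r$ of $T_r$ for each $r\in F$. It is *true* if every $\pi_r$ is the true path. Its *solutions* are the strings $w\in\{0,1\}^m$ with $r\odot E(w)=\mathrm{out}(\pi_r)$ for all $r\in F$.

**Corollary 3.2.** *Suppose a polynomial-time verifier, given $x$, $t$, and a certificate of polynomial length, either rejects or prints a collection of systems for $(x,t)$. Suppose that the following hold for all sufficiently long $x$ and all $t$.*

1. *Some certificate is not rejected.*
2. *Every printed collection contains a true system.*

*Then* NP = coNP.

*Proof.* Take one certificate for each $t\le m$. Use Lemma 2.1 to list the solutions of all the printed systems. By (3.3), the list contains $\chi(x)$. For the finitely many short $x$, use a table. Thus $\chi$ has certified lists, and Theorem 3.1 applies. □

## 4 Tally Sets

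Our first application concerns tally sets, or equivalently polynomial advice. Here the certificate is a case analysis over the possible oracles.

**Theorem 4.1.** *If a tally set is hard for* NP *under narrow reductions, then* NP = coNP.

*Proof.* We may assume that all queries lie in $V=\{0^j\mid 0\le j<p\}$. Take $d=|x|$ and $K=\lceil\sqrt{|x|}\,\rceil\ge2$. Fix an integer $c\ge1$ such that $K^c\ge2p$ for all $x$.

For a partial assignment $\rho$ of answers to $V$, let $\ell_r(\rho)$ count the paths of $T_r$ that are consistent with $\rho$. Say that $\rho$ *settles* $r$ if $\ell_r(\rho)=1$.

**Claim.** *Suppose $\rho$ leaves $f$ strings unassigned, $R\subseteq\{0,1\}^D$ is nonempty, and $\ell\le s$ is an integer with $\ell_r(\rho)\le\ell$ for all $r\in R$. Then there is a decision tree on the unassigned strings with at most $\ell^c(1+f/p)$ leaves, such that the extension of $\rho$ at each leaf settles at least $|R|(ps)^{-K\ln\ell}$ members of $R$.*

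We use induction on $f$. If $f=0$ or $\ell=1$, then $\rho$ settles all of $R$ and one leaf suffices.

Otherwise we give each $r\in R$ a type $(q,b,j)$. If $r$ is not settled, let $q$ be the first unassigned query reached in $T_r$ by following $\rho$. Let $b$ be an answer to $q$ that leaves the smaller number of consistent paths, and let $j$ be that number. If $r$ is settled, give it the type $(q_0,0,1)$ for some fixed unassigned $q_0$. In both cases $1\le j\le\ell/2$, the answer $b$ leaves at most $j$ consistent paths, and the other answer leaves at most $\ell-j$.

There are at most $ps$ types. Hence some type $(q,b,j)$ is shared by a set $R'$ with $|R'|\ge|R|/(ps)$. Our tree queries $q$. After the answer $b$, it uses the tree given by induction for $(R',j)$. After the other answer there are two cases.

- If $j\ge\ell/K$, it uses the tree for $(R',\ell-j)$. The total number of leaves is at most
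$$\big(j^c+(\ell-j)^c\big)(1+f/p)\le\ell^c(1+f/p).$$
- If $j<\ell/K$, it uses the tree for $(R,\ell)$. The total number of leaves is at most
$$2(\ell/K)^c+\ell^c\big(1+(f-1)/p\big)\le\ell^c(1+f/p).$$

Whenever we pass from $R$ to $R'$, we replace $\ell$ by a number at most $(1-1/K)\ell$. This lowers $K\ln\ell$ by at least 1, which pays for the lost factor $ps$. The claim follows.

Apply the claim with empty $\rho$, $R=\{0,1\}^D$, and $\ell=s$. We obtain a tree with at most $2s^c$ leaves. Since $K\ln s\cdot\log(ps)=O(\sqrt{|x|}\log^2|x|)$, for long $x$ each leaf settles more than $2^{D-d}$ vectors. These vectors include a frame.

The certificate is a decision tree on $V$ together with, at each leaf, a frame of vectors settled by that leaf. The verifier checks this. For each leaf it prints the system formed by the frame and the unique consistent paths. The set $S$ agrees with some leaf, and that leaf's system is true. Corollary 3.2 completes the proof. □

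## 5 Sparse Sets

We now prove the main theorem. A reduction to a sparse set has exponentially many possible queries, so the preceding case analysis is no longer available. We treat the two kinds of answers differently.

No-queries are hashed, in the spirit of the treatment of negative answers in [3, 20]. Yes-queries are controlled by a mistake bound like that of Hitchcock's learner for conjunctive reductions [20]. Imagine a learner who sees query trees one at a time and always predicts that the next tree contains no previously unseen member of $S$. This learner errs at most $|S_{\le p}|$ times. Our verifier is never told when a mistake occurs, but it knows that one of any $|S_{\le p}|+1$ predictions is correct.

Let $\sigma\ge|S_{\le p}|$, and take $H$ and $h_a$ from Section 2.2.

**Definition.** For $a\in\mathbb F_H$, the *$a$-signature* of a path lists its queries in order, writing $(1,q)$ for a yes-query $q$ and $(0,h_a(q))$ for a no-query $q$. For a signature $\tau$, put
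$$R(a,\tau)=\{r\in\{0,1\}^D\mid T_r\text{ has a path with $a$-signature }\tau\}.$$
We say that $a$ *separates* a path if none of its no-queries hashes into $h_a(S_{\le p})$.

A signature includes the answers, so at most one path of $T_r$ has $a$-signature $\tau$. Therefore every frame inside $R(a,\tau)$ determines a system.

**Lemma 5.1.** *Let $\pi$ be the true path of some $T_r$. Suppose that $a$ separates $\pi$ and that $\pi$ has $a$-signature $\tau$. Then every frame inside $R(a,\tau)$ determines a true system.*

*Proof.* Let $\pi'$ be a path of some $T_{r'}$ with $a$-signature $\tau$. Its yes-queries are those of $\pi$, so they belong to $S$. Its no-queries have the same hash values as those of $\pi$. These values are outside $h_a(S_{\le p})$, so the no-queries of $\pi'$ are outside $S$. Thus $\pi'$ is the true path. □

**Theorem 5.2.** *Let $\alpha<1$. If a sparse set is hard for* NP *under narrow reductions that make $O(n^\alpha)$ queries, then* NP = coNP.

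*Proof.* We may assume that $\alpha$ is a positive rational. Choose an integer $e>\alpha(e+1)$ and put $d=|x|^e$. The inputs $\langle x,t,r\rangle$ have length $O(|x|^{e+1})$, so the trees have depth at most some $k=O(|x|^{\alpha(e+1)})$. We take $\sigma$ to be a polynomial in $|x|$, and then $H$ is polynomially bounded as well. For long $x$ it follows that
$$H\,(\sigma s+H+1)^k<2^d.\tag{5.1}$$

The certificate begins with vectors $r_0,\dots,r_\sigma\in\{0,1\}^D$. For $0\le i\le\sigma+1$, let $W_i$ be the set of all queries occurring anywhere in $T_{r_0},\dots,T_{r_{i-1}}$. Call a path of $T_{r_i}$ *familiar* if all its yes-queries lie in $W_i$.

For each $i\le\sigma$, each familiar path $\pi$ of $T_{r_i}$, and each $a\in\mathbb F_H$, the certificate also supplies a frame inside $R(a,\tau)$, where $\tau$ is the $a$-signature of $\pi$. There are at most $(\sigma+1)sH$ frames. The verifier checks them in polynomial time and prints their systems. We verify the two conditions of Corollary 3.2.

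*Some certificate is not rejected.* We choose the vectors in order. Suppose $r_0,\dots,r_{i-1}$ have been chosen, where $i\le\sigma$. Then $|W_i|\le\sigma s$. Consider all pairs $(a,\tau)$ in which $\tau$ is a signature of length at most $k$ whose yes-queries lie in $W_i$. There are at most $H(\sigma s+H+1)^k$ such pairs.

Call such a pair *thin* if $R(a,\tau)$ contains no frame. In that case $|R(a,\tau)|\le2^{D-d}$. By (5.1), the sets $R(a,\tau)$ of the thin pairs together contain fewer than $2^D$ vectors. Choose $r_i$ outside all of them. If $\tau$ is the $a$-signature of a familiar path of $T_{r_i}$, then $r_i\in R(a,\tau)$. So $(a,\tau)$ is not thin, and the required frame exists.

*Every printed collection contains a true system.* The chain
$$S\cap W_0\subseteq S\cap W_1\subseteq\dots\subseteq S\cap W_{\sigma+1}$$
has $\sigma+1$ steps and lies inside $S_{\le p}$, which has at most $\sigma$ elements. Hence $S\cap W_{i+1}=S\cap W_i$ for some $i\le\sigma$.

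The yes-queries of the true path $\pi$ of $T_{r_i}$ lie in $S\cap W_{i+1}$, and therefore in $W_i$. Thus $\pi$ is familiar. By Lemma 2.2, some $a$ separates $\pi$. The certificate contains a frame for this $i$, $\pi$, and $a$, and its system is true by Lemma 5.1. □

Composing with a polynomial-time many-one reduction preserves an $O(\log n)$ bound on queries. This gives the result stated in the introduction.

**Corollary 5.3.** *If $\mathrm{SAT}\le^{\rm P}_{O(\log n)\text{-}\rm T}S$ for a sparse set $S$, then* NP = coNP. *In particular, the polynomial hierarchy collapses to* NP.

## 6 Sets of Subexponential Density

When $\sigma$ is superpolynomial, the certificate of Section 5 is too long. We can replace it with an interaction in which the verifier keeps a sample secret, as in the upper bound protocol used by Aiello and Håstad [2].

**Theorem 6.1.** *Let $\alpha<1$. If a set of subexponential density is hard for* NP *under narrow reductions that make $O(n^\alpha)$ queries, then $\mathrm{coNP}\subseteq\mathrm{AM}$.*

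*Proof.* Choose $e$, $d$, and $k$ as in Theorem 5.2, and let $\gamma=e-\alpha(e+1)>0$. For long $x$, the number $\sigma=2^{\lceil|x|^{\gamma/2}\rceil}$ bounds $|S_{\le p}|$. We have $\log H=O(|x|^{\gamma/2})$, so for long $x$
$$(\sigma+H+1)^k\le2^{d/2}.\tag{6.1}$$

A *trial* for $(x,t)$ has three steps.

1. The verifier picks $a\in\mathbb F_H$ and $r\in\{0,1\}^D$ independently and uniformly. Independently of $a$, it picks a path $\pi$ of $T_r$, giving each path probability at least $1/(2s)$. It sends $a$ and the $a$-signature $\tau$ of $\pi$.
2. The prover sends a linearly independent set $F\subseteq R(a,\tau)$.
3. The verifier rejects unless $F$ has this form and $r\in\mathrm{span}(F)$. If $|F|>D-d$, it records the system determined by the first $D-d+1$ members of $F$.

Given a circuit $C$ with $n$ inputs and description length $z$, the verifier chooses $u\in[z^2]^n$ uniformly and sends it. In parallel it runs $16s$ independent trials for each pair $(x'(u,v),t)$, where $x'(u,v)$ is the tuple (3.2), $0\le v\le nz^2$, and $0\le t\le n$. It accepts if no trial rejects and no solution of a recorded system satisfies $C$.

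If $C$ is unsatisfiable, the prover always succeeds by sending maximal independent subsets of the sets $R(a,\tau)$.

Suppose $C$ is satisfiable, and fix a deterministic prover. With probability at least $1-1/z$, the vector $u$ isolates. Fix such a $u$. Let $x=x'(u,v)$ for the least weight $v$, and let $t$ be the number of ones in $\chi(x)$. By (3.3), the verifier rejects if it records a true system for $(x,t)$.

Call a trial for $(x,t)$ *good* if $\pi$ is the true path and $a$ separates it. By Lemma 2.2 each trial is good with probability at least $1/(4s)$. The probability that no trial is good is at most $\exp(-4)$. By Lemma 5.1, the verifier can accept after a good trial only if that trial has $|F|\le D-d$ and $r\in\mathrm{span}(F)$.

To bound this event for one trial, fix $a$ and all coins outside the trial. The reply $F$ is then a function of $\tau$. By (6.1), true paths have at most $2^{d/2}$ different $a$-signatures. So the event forces $r$ into a fixed union of at most $2^{d/2}$ subspaces, each of size at most $2^{D-d}$. Its probability is at most $2^{-d/2}$.

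Since $|x|\ge z$, we have $16s\cdot2^{-d/2}=o(1)$ as $z$ grows. The verifier thus accepts with probability at most $1/z+\exp(-4)+o(1)$, which is below $1/3$ for large $z$. This is a two-message interactive proof of unsatisfiability, and every language with such a proof is in AM [18, 7]. □

The conclusion collapses the polynomial hierarchy to AM [10]. For narrow reductions, this is a uniform strengthening of the conclusion $\mathrm{coNP}\subseteq\mathrm{NP/poly}$ of [12].

## 7 Limits of Relativizable Techniques

Relative to an oracle $A$, a reduction may use $A$ freely, and only its queries to the hard set are counted or placed in the query tree. All the preceding proofs relativize if circuits are given $A$-gates. We show that such proofs can improve neither the conclusion nor the query bound of Corollary 5.3. The first of these statements is conditional.

**Hypothesis L.** There are constants $j,\delta,\epsilon>0$ and functions $G_m:\{0,1\}^m\to\{0,1\}^{\lceil m^{1+\delta}\rceil}$ with two properties. Each output bit depends on at most $j$ input bits. Circuits of size $2^{m^\epsilon}$ distinguish the output on a uniform seed from a uniform string with advantage $o(1)$.

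This is the existence of subexponentially secure generators of polynomial stretch in $\mathrm{NC}^0$. Goldreich's construction [17] is the usual candidate, and the hypothesis follows from one of the assumptions used by Jain, Lin, and Sahai [22].

For each integer $c$, composing the generator a constant number of times and truncating gives a generator $G_{m,c}$ with $m^c$ output bits. Each of these depends on at most a constant number $j_c$ of seed bits. By a hybrid argument over the compositions, circuits of size $2^{m^\epsilon}/2$ have advantage $o(1)$ against $G_{m,c}$.

**Theorem 7.1.** *Assume Hypothesis L, and let $k:\mathbb N\to\mathbb N$ be nondecreasing and unbounded. There is an oracle relative to which a tally set is $\le^{\rm P}_{k(n)\text{-}\rm tt}$-hard for* NP *and $\mathrm{NP}\not\subseteq\mathrm{BPP}$.*

*Proof.* Let $K^A$ be the standard many-one complete set for $\mathrm{NP}^A$, encoded so that membership of $y$ depends only on strings of $A$ shorter than $y$. The oracle will hold an encryption of $K^A$, and the tally set will hold the keys.

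*The encoding.* Put $N_h=2^{2^h}$ and $M_h=N_h^e$, where $e$ is an integer with $e\epsilon\ge2$. For $h\ge2$, *block $h$* consists of the strings $y$ with $N_{h-1}<|y|\le N_h$. The block has a *key* $\kappa_h\in\{0,1\}^{M_h}$. Using a quadratic pairing function on the integers, let
$$S=\{0^{\langle h,l\rangle}\mid \text{bit $l$ of $\kappa_h$ is }1\}.$$

Each $y$ in block $h$ has a *record* of $N_h$ bits. These are stored in $A$ at $N_h$ addresses reserved for $y$. The addresses are easily computed strings of length $3N_h$ that begin with 1. The record lists at most $k(h)$ positions of $\kappa_h$, together with a truth table whose value on those key bits is $K^A(y)$. A *plain* record lists no positions and just states $K^A(y)$.

On block $h$, the set $K^A$ does not depend on the records of blocks $h,h+1,\dots$. The records can therefore be defined one block at a time.

For any such $A$, the set $S$ is hard. A fixed reduction to $K^A$ maps an input of length $n$ to a string $y$ of polynomial length. Apart from finitely many short strings, $y$ lies in a block $h$ with $N_h<|y|^2$, and $h\le n$ when $n$ is large. We read its record and then make at most $k(h)\le k(n)$ nonadaptive queries to $S$.

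It remains to keep the $\mathrm{NP}^A$ language
$$L=\{0^n\mid(\exists v\in\{0,1\}^n)\ 0v\in A\}$$
out of $\mathrm{BPP}^A$. List the probabilistic oracle machines as $P_1,P_2,\dots$, each infinitely often, and stop $P_i$ after $n^i$ steps. Strings are outside $A$ unless the construction puts them in.

*Stage $i$.* Choose a large $g$, greater than the index of every block defined so far. Give the undefined blocks below $g$ plain records and zero keys. Let $n=N_{g-1}$. On input $0^n$, the machine $P_i$ cannot reach the records of blocks $g+i$ and above. Perform the following experiment.

1. Pick a bit $\beta$ and a string $v\in\{0,1\}^n$ uniformly. Put $0v$ into $A$ if $\beta=1$. This does not affect $K^A$ on the blocks below $g$.
2. For $h=g,\dots,g+i-1$ in order, pick $\kappa_h$ uniformly and let $Z_h=G_{M_h,3i}(\kappa_h)$. For each $y$ in block $h$, pick an independent uniform index $\iota(y)\in[M_h^{3i}]$ and set
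$$c(y)=K^A(y)\oplus Z_h[\iota(y)].$$
The record of $y$ lists the seed positions read by output bit $\iota(y)$. Its truth table is that of this output bit, complemented if $c(y)=1$.

For large $g$ these records fit in $N_h$ bits and use at most $j_{3i}\le k(h)$ positions. Each record is a function of the pair $(\iota(y),c(y))$. We claim that $P_i^A(0^n)$ outputs $\beta$ with probability at most $1/2+o(1)$ as $g\to\infty$.

For $g\le h\le g+i$, let $\mathcal H_h$ be the variant of the experiment in which the bits $c(y)$ for blocks $h,\dots,g+i-1$ are independent and uniform. Then $\mathcal H_{g+i}$ is the actual experiment. In $\mathcal H_g$ the records are independent of $(\beta,v)$. The machine can learn about $\beta$ only by querying $0v$, so it succeeds with probability at most $1/2+n^i2^{-n}$.

To compare $\mathcal H_h$ with $\mathcal H_{h+1}$, fix $\beta$, $v$, and the blocks below $h$. These have the same distribution in both experiments. They determine $A$ up to length $N_h$ and $K^A$ on block $h$, and this information fits in tables of size $2^{O(N_h)}$.

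Consider a probabilistic circuit that contains these tables and receives a string $Z$ of length $M_h^{3i}$. It simulates $P_i(0^n)$, creating each new record when that record is first inspected. In block $h$ it samples $\iota(y)$ and uses $c(y)=K^A(y)\oplus Z[\iota(y)]$. In higher blocks it samples both $\iota(y)$ and $c(y)$. It accepts if $P_i$ outputs $\beta$. Because $M_h^\epsilon\ge N_h^2$, its size $2^{O(N_h)}\mathrm{poly}(M_h)$ is below $2^{M_h^\epsilon}/2$ for large $g$.

If $Z$ comes from the generator, the circuit simulates $\mathcal H_{h+1}$. If $Z$ is uniform, it simulates $\mathcal H_h$ unless two inspected strings of block $h$ receive the same index. That has probability at most $n^{2i}/M_h^{3i}=o(1)$. The circuit's coins can be fixed without lowering its advantage. Hence the success probabilities in $\mathcal H_h$ and $\mathcal H_{h+1}$ differ by $o(1)$, uniformly in the choices we fixed. There are only $i$ comparisons, and the claim follows.

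For large $g$, some outcome of the experiment therefore makes $P_i^A(0^n)$ correct with probability less than $2/3$. Fix this outcome. Later stages add only strings longer than $N_{g+i-1}\ge n^i$. They disturb neither this computation nor the records already defined. Thus $L\notin\mathrm{BPP}^A$. □

When $k(n)=O(\log n)$, Corollary 5.3 shows that P ≠ NP = coNP relative to this oracle.

The second limitation is unconditional. It is a variant of the oracle result of Homer and Longpré [21], with NP ≠ coNP in place of P ≠ NP. We include the short proof.

**Proposition 7.2.** *If $k(n)=\omega(\log n)$, then there is an oracle relative to which a tally set is $\le^{\rm P}_{k(n)\text{-}\rm tt}$-hard for* NP *and* NP ≠ coNP.

*Proof.* Choose lengths $n_i$, and put $m_i=(i+1)\lceil\log n_i\rceil$. We require $n_{i+1}>2^{n_i}$, $0<m_i<n_i$, and $k(n)>m_i$ for all $n\ge n_i^{1/i}$. The oracle is the disjoint union of QBF and a set $Z$. For each $i$, the set $Z$ contains the marker $1^{n_i}$ and at most one string $0^{n_i-m_i}v$ with $|v|=m_i$.

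List the nondeterministic oracle machines, each infinitely often. At stage $i$, add the marker and run machine $i$ on $0^{n_i}$ for $n_i^i<2^{m_i}$ steps. If it accepts, fix an accepting computation and add a string $0^{n_i-m_i}v$ that this computation does not query. As a result, the coNP language
$$\{0^n\mid Z\text{ has no string of length $n$ that begins with }0\}$$
is not in NP relative to the oracle.

For each $i$, the tally set stores $m_i+1$ bits saying which string, if any, was added. Consider a nondeterministic machine with running time $n^c$. Use the markers to find the largest $i$ with $n_i\le n^c$, and find the shorter members of $Z$ by exhaustive search. For large $n$ we have $i\ge c$, so $n\ge n_i^{1/i}$ and we may read the $m_i+1$ stored bits. We now know all of $Z$ that the machine can reach. One query to QBF decides whether it accepts. □

## 8 Conclusion

Logarithmically many adaptive queries to a sparse set cannot decide SAT unless NP = coNP. The proof uses a mistake bound in a setting where the learner gets no feedback, and it makes up for this by certifying the consequences of every prediction. Under Hypothesis L, relativizable arguments give P = NP for a bounded number of queries and for no unbounded number.

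For tally sets, polynomially many paths suffice however many queries are made. We do not know whether the bound $O(n^\alpha)$ on queries can also be removed from Theorem 5.2.

## References

[1] A. Agarwala and I. Mertz. Bipartite matching is in catalytic logspace. *FOCS*, 2025.

[2] W. Aiello and J. Håstad. Statistical zero-knowledge languages can be recognized in two rounds. *J. Comput. Syst. Sci.* 42, 1991.

[3] E. Allender, L. Hemachandra, M. Ogiwara, and O. Watanabe. Relating equivalence and reducibility to sparse sets. *SIAM J. Comput.* 21, 1992.

[4] A. Amir, R. Beigel, and W. Gasarch. Some connections between bounded query classes and non-uniform complexity. *Inf. Comput.* 186, 2003.

[5] V. Arvind, S. Chakraborty, and S. Datta. Derandomizing isolation in catalytic logspace. arXiv:2512.09374, 2025.

[6] V. Arvind et al. Reductions to sets of low information content. In *Complexity Theory: Current Research*, Cambridge University Press, 1993.

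[7] L. Babai and S. Moran. Arthur–Merlin games: a randomized proof system, and a hierarchy of complexity classes. *J. Comput. Syst. Sci.* 36, 1988.

[8] E. Berlekamp. Factoring polynomials over large finite fields. *Math. Comp.* 24, 1970.

[9] L. Berman and J. Hartmanis. On isomorphisms and density of NP and other complete sets. *SIAM J. Comput.* 6, 1977.

[10] R. Boppana, J. Håstad, and S. Zachos. Does co-NP have short interactive proofs? *Inf. Process. Lett.* 25, 1987.

[11] H. Buhrman, E. Hemaspaandra, and L. Longpré. SPARSE reduces conjunctively to TALLY. *SIAM J. Comput.* 24, 1995.

[12] H. Buhrman and J. M. Hitchcock. NP-hard sets are exponentially dense unless coNP ⊆ NP/poly. *CCC*, 2008.

[13] J.-Y. Cai. $\mathrm S_2^p\subseteq\mathrm{ZPP}^{\mathrm{NP}}$. *J. Comput. Syst. Sci.* 73, 2007.

[14] J.-Y. Cai, A. Naik, and D. Sivakumar. On the existence of hard sparse sets under weak reductions. *STACS*, 1996.

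[15] J.-Y. Cai and D. Sivakumar. Sparse hard sets for P: resolution of a conjecture of Hartmanis. *J. Comput. Syst. Sci.* 58, 1999.

[16] C. Glaßer and L. Hemaspaandra. A moment of perfect clarity II: consequences of sparse sets hard for NP with respect to weak reductions. arXiv:cs/0011019, 2000.

[17] O. Goldreich. Candidate one-way functions based on expander graphs. ECCC TR00-090, 2000.

[18] S. Goldwasser and M. Sipser. Private coins versus public coins in interactive proof systems. *STOC*, 1986.

[19] E. A. Hirsch and I. Volkovich. The ultimate Karp–Lipton collapse. arXiv:2611.16096, 2026.

[20] J. M. Hitchcock. Online learning and resource-bounded dimension: Winnow yields new lower bounds for hard sets. *SIAM J. Comput.* 36, 2007.

[21] S. Homer and L. Longpré. On reductions of NP sets to sparse sets. *J. Comput. Syst. Sci.* 48, 1994.

[22] A. Jain, H. Lin, and A. Sahai. Indistinguishability obfuscation from well-founded assumptions. *STOC*, 2021.

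[23] R. Karp and R. Lipton. Some connections between nonuniform and uniform complexity classes. *STOC*, 1980.

[24] Kernelization lower bounds under NP ≠ coNP. Preprint, arXiv:2612.25558, 2026.

[25] J. H. van Lint. *Introduction to Coding Theory*. Springer, third edition, 1999.

[26] S. Mahaney. Sparse complete sets for NP: solution of a conjecture of Berman and Hartmanis. *J. Comput. Syst. Sci.* 25, 1982.

[27] K. Mulmuley, U. Vazirani, and V. Vazirani. Matching is as easy as matrix inversion. *Combinatorica* 7, 1987.

[28] M. Ogiwara and O. Watanabe. On polynomial-time bounded truth-table reducibility of NP sets to sparse sets. *SIAM J. Comput.* 20, 1991.
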